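# COMPLETING THE SQUARE IN C\*-ALLOYS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exel has shown that a unital strict C\*-alloy of $A$ and $\mathbb C^2$, with a faithful conditional expectation onto $A$, is a crossed product of $A$ by $\mathbb Z_2$. We give a short proof, which consists of completing a square and extracting a cube root. The expectation need be neither faithful nor positive, but an example shows that it cannot be dispensed with.

## 1. Introduction

Let $\pi$ be a \*-automorphism of a unital C\*-algebra $A$, with $\pi^2=\mathrm{id}$. The crossed product $A\rtimes_\pi\mathbb Z_2$ consists of the expressions $a+b\varpi$, with uniquely determined $a,b\in A$, subject to the rules
$$\varpi^*=\varpi,\qquad \varpi^2=1,\qquad \varpi a=\pi(a)\varpi. \tag{1.1}$$
It is thus obtained from $A$ by adjoining a square root of $1$. One could just as well adjoin the projection $(1+\varpi)/2$, and this raises the question of which other C\*-algebras are obtained from $A$ by adjoining a projection.

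In the language of Exel [E], a *unital strict C\*-alloy* $(A,\mathbb C^2,X)$ amounts to a C\*-algebra $X$, containing $A$ as a C\*-subalgebra with the same unit, together with projections $p$ and $q=1-p$ in $X$, such that each element of $X$ is uniquely of the form
$$ap+bq,\qquad a,b\in A.$$
His main result [E: 7.14 and 8.2] assumes a faithful conditional expectation from $X$ onto $A$. It identifies $X$ with a crossed product $A\rtimes_\pi\mathbb Z_2$, in such a way that
$$p=h+(h-h^2)^{1/2}\varpi$$
for a suitable $h\in A$, and it expresses the structure maps of the alloy in terms of $\pi$ and $h$.

The only earlier proof we know of is the one in [E]. It first constructs an automorphism of $X$ which need not preserve adjoints. It then reaches $\pi$ and $h$ by means of the closed graph and open mapping theorems, Okayasu's polar decomposition of isomorphisms [O], and Runge's theorem.

We shall instead imitate the proof that a quadratic number field is generated by a square root. Completing the square produces a self-adjoint element $w=p-h$ such that
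$$wA=Aw\qquad\text{and}\qquad w^2\in A.$$
A look at the cube root of $w$ shows that $w$ is invertible, and its sign is then the desired $\varpi$. The formulas involving $h$ come afterwards, from the equation $p^2=p$. The only analytic tool needed is the continuous functional calculus for self-adjoint elements, and no result of [E] is used.

Several ingredients have a history. The element $p-h$, its commutation rule with $A$, and its normalization to a unitary all appear in the proof of [E: 8.2], once $\pi$ and $h$ have been found. Our contribution is to obtain this element first. Completing the square and comparing coefficients are classical methods for quadratic extensions of noncommutative rings, as in Cohn [Co] and Kishimoto [K]. For algebraic alloys with a two-dimensional factor, see also [Ci] and [CLN]. In ring theory the invertibility of the square root is an extra condition (see [N]), whereas here it is automatic. Cube roots are a familiar device for factoring elements of C\*-algebras and Hilbert modules.

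There is also a kinship with Goldman's theorem [G] on subfactors of index two. Its C\*-algebraic counterpart was studied by Kodaka and Teruya [KT], who likewise work with the kernel of an expectation as a bimodule. They start from an expectation of index two, while we make no assumption on the index.

## 2. Completing the square

Throughout this section $X$ is a unital C\*-algebra and $A$ is a C\*-subalgebra containing the unit of $X$.

**2.1. Definition.** An *expectation* is an $A$-bimodule map $G:X\to A$ which is the identity on $A$. A *generator* is a self-adjoint element $t\in X$ such that every element of $X$ has the form $a+bt$, for unique $a,b\in A$.

Every conditional expectation in the usual C\*-algebraic sense is an expectation. Notice also that subtracting a self-adjoint element of $A$ from a generator gives another generator.

**2.2. Lemma.** *Let $t$ be a generator, and suppose that an expectation exists. Then there is a self-adjoint $h\in A$ such that $w=t-h$ satisfies $wA=Aw$ and $w^2\in A$.*

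*Proof.* Let $G$ be an expectation. Replacing it by $x\mapsto\frac12\big(G(x)+G(x^*)^*\big)$, we may assume that it preserves adjoints. Then $v=t-G(t)$ is a generator with $G(v)=0$, so $\ker G=Av$. This kernel is closed under adjoints, whence $Av=vA$. There is therefore a surjective map $\psi:A\to A$ such that
$$va=\psi(a)v,\qquad\forall a\in A.$$

Write
$$v^2=c+bv,$$
with $b,c\in A$. Comparing the coefficients of $v$ in $v^2a=\psi^2(a)v^2$ gives $b\psi(a)=\psi^2(a)b$. Since $\psi$ is onto, this says that
$$ba=\psi(a)b,\qquad\forall a\in A. \tag{2.2.1}$$
Comparing the coefficients of $v$ in $v^2=(v^2)^*=c^*+\psi(b^*)v$ gives
$$\psi(b^*)=b. \tag{2.2.2}$$

Taking $a=b^*$ in (2.2.1) now yields $bb^*=b^2$. The skew-adjoint element $d=b-b^*$ thus satisfies $bd=0$ and, upon taking adjoints, $db^*=0$. Hence
$$d^3=d(bd)-(db^*)d=0.$$
A normal nilpotent element vanishes, so $b=b^*$. By (2.2.2) we then have $\psi(b)=b$, which means that $b$ commutes with $v$.

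We may now complete the square. Put $h=G(t)+b/2$, so that $w=v-b/2$ and
$$w^2=v^2-bv+b^2/4=c+b^2/4\in A.$$
By (2.2.1) we have $wa=\psi(a)w$ for all $a\in A$, and so $wA=Aw$. $\square$

The next result is what rules out examples such as the dual numbers.

**2.3. Lemma.** *A generator $w$ with $w^2\in A$ is invertible.*

*Proof.* Let $r$ be the self-adjoint cube root of $w$, and observe that $r^2=(w^2)^{1/3}$ lies in $A$. Writing $r=a+bw$, with $a,b\in A$, we get
$$w=r^2r=r^2a+(r^2b)w,$$
so $r^2b=1$. Being self-adjoint and right invertible, $r$ is invertible, and hence so is $w=r^3$. $\square$

**2.4. Proposition.** *Let $w$ be a generator with $wA=Aw$ and $w^2\in A$. Then $u=|w|^{-1}w$ is a self-adjoint unitary, $\pi(a)=uau$ defines a \*-automorphism of $A$ with $\pi^2=\mathrm{id}$, and*
$$\rho:\ a+b\varpi\in A\rtimes_\pi\mathbb Z_2\ \longmapsto\ a+bu\in X$$
*is a \*-isomorphism.*

*Proof.* By (2.3), $|w|=(w^2)^{1/2}$ is an invertible element of $A$, and $u$ is a self-adjoint unitary. Since $u$ differs from $w$ by an invertible left factor in $A$, it is again a generator, and
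$$uA=|w|^{-1}Aw=Aw=Au.$$
So $uAu=A$, and $\pi$ is an involutive \*-automorphism of $A$. The map $\rho$ is a \*-homomorphism because $u$ obeys the rules (1.1), and it is bijective because $u$ is a generator. $\square$

## 3. Strict C\*-alloys and their fundamental data

We now fix a unital strict C\*-alloy $(A,\mathbb C^2,X)$, with projections $p$ and $q$. Since $ap+bq=b+(a-b)p$, the projection $p$ is a generator, and the previous section already shows that $X$ is a crossed product whenever an expectation exists. It remains to recover the formulas of [E], for which we recall some terminology.

**3.1. Definition.** As $Xp=Ap$ and $Xq=Aq$, there are unique maps $\mathbf E,\mathbf F:A\to A$ such that
$$pap=\mathbf E(a)p\qquad\text{and}\qquad qaq=\mathbf F(a)q,\qquad\forall a\in A.$$
They form the *left intrinsic pair*, and $\phi=\mathbf E+\mathbf F-\mathrm{id}$ is called the *intrinsic automorphism*. An expectation $G$ is *covariant* if $\phi(G(p))=1-G(p)$.

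That $\phi$ is indeed an automorphism will come out of the proof below. Our main result contains both [E: 7.14] and [E: 8.2], under a weaker hypothesis.

**3.2. Theorem.** *Suppose that there is an expectation from $X$ to $A$, for instance a faithful conditional expectation. Then there are a \*-automorphism $\pi$ of $A$ and a positive invertible element $h\in A$ such that, with $k=1-h$, the following hold.*

*(i) $\pi^2=\mathrm{id}$ and $\pi(h)=k$.*

*(ii) There is a \*-isomorphism $\rho:A\rtimes_\pi\mathbb Z_2\to X$, equal to the identity on $A$, with*
$$\rho(\varpi)=(hk)^{-1/2}(kp-hq)\qquad\text{and}\qquad\rho\big((hk)^{1/2}\varpi+h\big)=p.$$

*(iii) For every $a\in A$,*
$$\phi(a)=(hk)^{1/2}\pi(a)(hk)^{-1/2}=\pi\big((hk)^{1/2}a(hk)^{-1/2}\big),$$
$$\mathbf E(a)=ha+\phi(a)k,\qquad\mathbf F(a)=ka+\phi(a)h.$$

*(iv) The map $G(ap+bq)=ah+bk$ is a positive, faithful, covariant expectation. It satisfies the Pimsner–Popa inequality $G(x)\ge x/2$ for all $x\ge0$.*

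*Proof.* Apply (2.2) with $t=p$ to obtain $h$ and $w=p-h$, and let $u$, $\pi$ and $\rho$ be given by (2.4). Since $w=|w|u=u|w|$, conjugation by $w$ is the automorphism of $A$ given by
$$\psi(a):=waw^{-1}=|w|\,\pi(a)\,|w|^{-1}=\pi\big(|w|\,a\,|w|^{-1}\big). \tag{3.2.1}$$
The equation $p=p^2$ reads
$$h+w=(h^2+w^2)+\big(h+\psi(h)\big)w,$$
and comparing coefficients we find that
$$w^2=hk\qquad\text{and}\qquad\psi(h)=k. \tag{3.2.2}$$

Thus $h-h^2$ is positive and invertible, so the spectrum of $h$ lies in $(0,1)$. Moreover $|w|=(hk)^{1/2}$ commutes with $k$, whence $\pi(h)=|w|^{-1}k|w|=k$. This proves (i).

Next observe that $w=p-h(p+q)=kp-hq$. Therefore (ii) merely restates the equations $u=|w|^{-1}w$ and $|w|u+h=p$.

The same expression for $w$ gives $wp=kp$ and $wq=-hq$. Since $p=h+w$ and $q=k-w$, we obtain
$$pap=(h+w)ap=\big(ha+\psi(a)k\big)p,$$
$$qaq=(k-w)aq=\big(ka+\psi(a)h\big)q.$$
The two coefficients are $\mathbf E(a)$ and $\mathbf F(a)$, and their sum is $a+\psi(a)$. Hence $\phi=\psi$, and (iii) follows from (3.2.1).

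Finally, $\theta(a+bu)=a-bu$ defines a \*-automorphism of $X$, because $-u$ also obeys (1.1). So $G=\frac12(\mathrm{id}+\theta)$ is a positive expectation with $G(x)\ge x/2$ for $x\ge0$, and in particular it is faithful. As $G(w)=0$, we have $G(p)=h$ and $G(q)=k$, so $G$ is the map described in (iv). It is covariant by (3.2.2). $\square$

The *fundamental data* of [E: 7.15] is a pair $(\pi,h)$ with properties (i) and (iii), constructed in a different way. The following shows that it is the pair we have just found.

**3.3. Proposition.** *There is at most one pair $(\pi,h)$, consisting of a \*-automorphism and a positive invertible element of $A$, which satisfies (3.2.i) and (3.2.iii).*

*Proof.* Let $(\pi,h)$ and $(\pi',h')$ be two such pairs, and put $d=h-h'$. The formula for $\phi$ gives $\phi(h)=1-h$ and $\phi(h')=1-h'$, so $\phi(d)=-d$. Subtracting the two formulas for $\mathbf E$ gives $da=\phi(a)d$ for all $a\in A$. With $a=d$ we get $d^2=-d^2$, and $d$ is self-adjoint, so $d=0$. The formula for $\phi$ then forces $\pi=\pi'$. $\square$

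## 4. An alloy without an expectation

Having removed faithfulness and positivity, one might hope to remove the expectation altogether. We close by showing that this is impossible, using the same $2\times2$ building blocks that serve a different purpose in [E: Section 9].

Let $D\subseteq M_2(\mathbb C)$ be the algebra of diagonal matrices, and consider the projection
$$p=\frac13\begin{pmatrix}1&\sqrt2\\ \sqrt2&2\end{pmatrix}.$$
Let $X$ be the C\*-algebra of convergent sequences in $M_2(\mathbb C)$ whose limit lies in $\mathbb C1+\mathbb Cp$. Let $A$ consist of the convergent sequences in $D$ whose limit lies in $\mathbb C1$. We regard $p$ as a constant sequence in $X$.

**4.1. Proposition.** *With the above choices, $(A,\mathbb C^2,X)$ is a unital strict C\*-alloy admitting no expectation onto $A$. Consequently no isomorphism from a crossed product $A\rtimes_\pi\mathbb Z_2$ onto $X$ is the identity on $A$.*

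*Proof.* The off-diagonal entries of $p$ are nonzero, so every matrix is uniquely of the form $a+bp$, with $a,b\in D$. The coefficients depend linearly, hence continuously, on the matrix. Given $(x_n)_n\in X$, write $x_n=a_n+b_np$. Then $a_n$ and $b_n$ converge to the coefficients of $\lim x_n$, which are scalars. So $p$ is a generator, and we have a unital strict C\*-alloy.

Suppose that $G$ is an expectation. Let $e\in A$ be the sequence having the matrix unit $e_{ii}$ in position $n$ and zeros elsewhere. Then $epe=p_{ii}\,e$ lies in $A$, so
$$eG(p)e=G(epe)=p_{ii}\,e.$$
As $i$ and $n$ are arbitrary, $G(p)$ is the constant sequence $\operatorname{diag}(1/3,2/3)$, which does not belong to $A$. This is a contradiction. The last assertion follows because every crossed product has the expectation $a+b\varpi\mapsto a$. $\square$
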